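\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
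\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbf V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}

\begin{document}
\title[Diamond and Baire Category]{Diamond and Baire Category at Successor Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\non(\cM_\kappa)\leq\cov(\cM_\kappa)$ for every successor cardinal $\kappa=\kappa^{<\kappa}\geq\aleph_2$. Hence the random model and the Laver model have no counterparts at these cardinals. At $\aleph_1$ the inequality follows from diamond. We show, relative to a weakly compact cardinal, that it does not follow from {\sf CH}. The model comes from a two-dimensional iteration that adds no reals.
\end{abstract}

\maketitle

\section{Introduction}

The uniformity and the covering number of the meagre ideal on the reals can be separated in either direction. Cohen forcing gives $\non(\cM)<\cov(\cM)$, whereas random forcing, Laver forcing and Mathias forcing give $\cov(\cM)<\non(\cM)$, see \cite{BJ}. The Cohen model lifts to the ideal $\cM_\kappa$ of meagre subsets of ${}^\kappa\kappa$ for any uncountable $\kappa=\kappa^{<\kappa}$. Whether the opposite inequality lifts is a basic problem about the higher Cicho\'n diagram of Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM}. The survey \cite{vdV} describes the obstacles. Here we solve the problem for successor cardinals.

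The natural candidates for such a model are iterations of higher tree forcings. Kanamori \cite{Ka} iterated $\kappa$-Sacks forcing under $\diamondsuit_\kappa$ or inaccessibility. Mildenberger and Shelah \cite{MdSh} removed these assumptions by proving that the first iterand adds a diamond. Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW} found that the higher versions of Laver forcing add Cohen subsets of $\kappa$.

For successor $\kappa=\kappa^{<\kappa}$, Hyttinen \cite{Hy} and Matet and Shelah \cite{MaSh} showed that the two invariants of eventual difference are $\fb_\kappa$ and $\fd_\kappa$. It is asked in \cite[Question 24]{BBFM} whether also $\non(\cM_\kappa)=\fb_\kappa$ and $\cov(\cM_\kappa)=\fd_\kappa$, which would imply $\non(\cM_\kappa)\leq\cov(\cM_\kappa)$. At a supercompact cardinal, Shelah \cite{Sh945} forced $\cov(\cM_\kappa)<\fd_\kappa$. If $\kappa^{<\kappa}>\kappa$, the diagram degenerates and $\cov(\cM_\kappa)=\kappa^+$, see \cite[Observation 23]{BBFM}.

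Our first theorem says that the diamond, which makes the tree forcings iterable, also prevents them from giving the desired model.

\begin{theorem}\label{thm:diamond}
If $\kappa$ is a successor cardinal and $\diamondsuit_\kappa$ holds, then $\non(\cM_\kappa)\leq\cov(\cM_\kappa)$.
\end{theorem}

By Shelah's theorem \cite{Sh922}, $\diamondsuit_\kappa$ holds at any successor cardinal $\kappa=\kappa^{<\kappa}\geq\aleph_2$. Thus we get a theorem of {\sf ZFC}.

\begin{corollary}\label{cor:chain}
If $\kappa=\kappa^{<\kappa}\geq\aleph_2$ is a successor cardinal, then
\[
\add(\cM_\kappa)=\fb_\kappa\leq\non(\cM_\kappa)\leq\cov(\cM_\kappa)\leq\fd_\kappa=\cof(\cM_\kappa).
\]
\end{corollary}

This leaves $\kappa=\aleph_1$. In Kanamori's iteration theorem, $\diamondsuit_{\aleph_1}$ can be weakened to {\sf CH} by \cite{MdSh}. Our second theorem shows that in Theorem~\ref{thm:diamond} it cannot.

\begin{theorem}\label{thm:main}
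Assume {\sf CH}, let $\theta$ be weakly compact, and assume $\square_\theta$. There is a $\theta$-c.c.\ forcing that adds no countable sequences of ordinals and forces
\[
{\sf CH}\ \wedge\ \cov(\cM_{\aleph_1})\leq\theta<\theta^+\leq\non(\cM_{\aleph_1}).
\]
\end{theorem}

The premises hold in $L$ for any weakly compact $\theta$. So, relative to a weakly compact cardinal, $\aleph_1$ is the only successor cardinal $\kappa$ at which $\kappa^{<\kappa}=\kappa$ is compatible with $\cov(\cM_\kappa)<\non(\cM_\kappa)$. We do not know whether the large cardinal is needed.

By Theorem~\ref{thm:diamond}, the forcing has to destroy every diamond sequence. It adds two sequences of meagre sets, of lengths $\theta^+$ and $\theta$, and each sequence covers the subsets of $\omega_1$ that are added by the other. Hence it is not an iteration in the usual sense.

Several ingredients are known. We choose from a perfect set of conditions one that escapes countably many constraints, which is a relative of the Bernstein lemma in \cite{MdSh}. Treating finitely many candidates for the generic filter at once comes from Shelah's iterations without new reals \cite[Chapter V]{Shf}. The supports are taken from Todorcevic's function $\rho$ \cite[Section 7.3]{To}. The chain condition is obtained by reflection at a weakly compact cardinal, as in \cite{LaSh}.

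\subsection*{Organisation of the paper}
Section~\ref{S2} collects the notions that we use. Theorem~\ref{thm:diamond} and Corollary~\ref{cor:chain} are proved in Section~\ref{S3}. In Section~\ref{S4} we define the forcing and list its properties. These are established by one induction, which occupies Sections~\ref{S5} and~\ref{S6}. Section~\ref{S7} contains the chain condition and the proof of Theorem~\ref{thm:main}.

\section{Background}\label{S2}

\subsection{Meagre Sets}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. The space ${}^\kappa\kappa$ has the basic open sets $[t]=\{x:t\subseteq x\}$ for $t\in{}^{\kappa>}\kappa$. A set is \emph{meagre} if it is a union of $\kappa$ nowhere dense sets. For successor $\kappa$ this space is homeomorphic to ${}^\kappa2$.

\begin{definition}
For $f\colon{}^{\kappa>}\kappa\to\kappa$ we let
\[
K_f=\{x\in{}^\kappa\kappa: x(\zeta)\neq f(x\rest\zeta)\text{ for all large enough }\zeta<\kappa\}.
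\]
\end{definition}

\begin{fact}\label{fact:code}
Each $K_f$ is meagre. There is a map $x\mapsto\hat x$ on ${}^\kappa\kappa$ such that for any meagre set $A$ there is $f$ with $\{x:\hat x\in A\}\subseteq K_f$.
\end{fact}

\begin{proof}
The first statement is clear. Let $\seq{t_\alpha}{\alpha<\kappa}$ list the non-empty members of ${}^{\kappa>}\kappa$. For a sequence $x$ of length $\leq\kappa$ let $\hat x$ be the concatenation of the $t_{x(\zeta)}$. Cover $A$ by an increasing sequence of nowhere dense sets $A_\zeta$, $\zeta<\kappa$. For $s\in{}^\zeta\kappa$ choose $f(s)$ so that $[\hat s{}^\frown t_{f(s)}]\cap A_\zeta=\emptyset$.
\end{proof}

\subsection{Branches and Closed Sets}
The \emph{height} of a set $a$ of ordinals is $\hgt(a)=\sup\{\alpha+1:\alpha\in a\}$.

\begin{fact}[Todorcevic, see {\cite[Section 7.3]{To}}]\label{fact:rho}
Let $\theta$ be regular and uncountable and assume $\square_\theta$. There are sets $P(\beta,\xi)$ for $\beta<\theta^+$ and $\xi<\theta$ such that:
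\begin{enumerate}[(a)]
\item $P(\beta,\xi)$ is closed in the order topology, has maximum $\beta$, and has size at most $|\xi|+\aleph_0$.
\item $P(\beta,\xi)$ increases with $\xi$, and $\bigcup_{\xi<\theta}P(\beta,\xi)=\beta+1$.
\item If $\alpha\in P(\beta,\xi)$, then $P(\alpha,\xi)=P(\beta,\xi)\cap(\alpha+1)$.
\end{enumerate}
\end{fact}

\begin{proof}
Let the sets $C_\beta$ form a $\square_\theta$-sequence. Put $P(0,\xi)=\{0\}$ and $P(\beta+1,\xi)=P(\beta,\xi)\cup\{\beta+1\}$. For a limit $\beta$ let $C$ be the longest initial segment of $C_\beta$ of order type $\leq\xi+1$ such that $\alpha\in P(\alpha',\xi)$ for all $\alpha<\alpha'$ in $C$. Put $P(\beta,\xi)=\{\beta\}\cup\bigcup_{\alpha\in C}P(\alpha,\xi)$. By the coherence of the square sequence, $C$ has a maximum or equals $C_\beta$. Now (a) to (c) follow by induction on $\beta$.
\end{proof}

\begin{definition}
A \emph{$\xi$-branch} is an initial segment of some $P(\beta,\xi)$. Let $\xi\leq\theta$. A bounded set $a\subseteq\theta^+$ is \emph{$\xi$-closed} if for any $\xi'<\xi$ and any $\xi'$-branch $b$,
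\[
\hgt(a\cap\hgt(b))=\hgt(b)\quad\text{implies}\quad b\subseteq a.
\]
\end{definition}

Ordinals are $\xi$-closed. The $\xi$-closed sets are closed under finite unions, finite intersections and initial segments. For $\xi'<\xi$, a $\xi$-closed set is $\xi'$-closed and meets any $\xi'$-branch in an initial segment of that branch. By Fact~\ref{fact:rho}, if $\xi'\leq\xi$, then a $\xi'$-branch is contained in any $\xi$-branch of the same height. Hence $\xi$-branches are $(\xi+1)$-closed.

\subsection{Forcing}
We write $p\leq q$ if $q$ is stronger than $p$. For $\bQ\subseteq\bP$, a condition $q\in\bQ$ is a \emph{reduction} of $p\in\bP$ if every extension of $q$ in $\bQ$ is compatible with $p$. Names for members of ${}^{\omega_1}\omega_1$ are always nice names, given by $\omega_1$ maximal antichains. A \emph{model} is a countable elementary submodel of a sufficiently large $H(\chi)$.

\section{The Case of $\diamondsuit_\kappa$}\label{S3}

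In this section $\kappa=\lambda^+$ and $\diamondsuit_\kappa$ holds. In particular $|H(\kappa)|=\kappa$.

\begin{lemma}
There are sets $\cP_\delta\subseteq{}^\delta H(\kappa)$ of size $\leq\lambda$ for $\delta<\kappa$ and a proper $\kappa$-complete filter $\cF$ on $\kappa$ such that $\cF$ contains all final segments and, for any $x\colon\kappa\to H(\kappa)$, the set $\{\delta:x\rest\delta\in\cP_\delta\}$.
\end{lemma}

\begin{proof}
Take a diamond sequence that guesses functions from $\kappa$ to ${}^\lambda H(\kappa)$, and let $\cP_\delta$ consist of the $\lambda$ components of the guess at $\delta$. Any $\lambda$ of the required sets have a stationary intersection.
\end{proof}

For $g,g'\in{}^\kappa\kappa$ let $g\leq_\cF g'$ mean $\{\delta:g(\delta)\leq g'(\delta)\}\in\cF$. Let $\fb_\cF$ and $\fd_\cF$ be the bounding and the dominating number of this order. Then $\kappa\leq\fb_\cF\leq\fd_\cF\leq2^\kappa$.

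Let $\seq{k_\alpha}{\alpha<\kappa}$ list without repetition the partial functions from ${}^{\kappa>}2$ to $\kappa$ of size $\lambda$. For $\beta<\kappa$ choose $e_\beta\colon{}^{\kappa>}2\to\kappa$ that agrees with each $k_\alpha$, $\alpha<\beta$, at some point. This is Sierpi\'nski's diagonalisation: list these functions in order type $\leq\lambda$ and use a new point for each. For $g\in{}^\kappa\kappa$ and $y\in{}^\kappa2$ we let
\[
z_{g,y}(\delta)=e_{g(\delta)}(y\rest\delta)\qquad(\delta<\kappa).
\]

\begin{lemma}\label{lem:few}
For any $f\colon{}^{\kappa>}\kappa\to\kappa$ there is $f^*\in{}^\kappa\kappa$ such that, whenever $g\not\leq_\cF f^*$, there are fewer than $\lambda$ many $y$ with $z_{g,y}\in K_f$.
\end{lemma}

\begin{proof}
Say that $x$ \emph{codes} a sequence $\seq{(y_j,z_j)}{j<\lambda}$ of pairs of functions with domain $\dom(x)$ if $x(\zeta)=\seq{(y_j(\zeta),z_j(\zeta))}{j<\lambda}$ for all $\zeta$. Let $f^*(\delta)$ be the supremum of all $\alpha$ such that $k_\alpha=\{(y_j,f(z_j)):j<\lambda\}$ for a sequence coded by a member of $\cP_\delta$.

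Suppose that $g\not\leq_\cF f^*$, that the $y_j$, $j<\lambda$, are distinct, and that each $z_j=z_{g,y_j}$ is in $K_f$. Let $x$ code $\seq{(y_j,z_j)}{j<\lambda}$. There are unboundedly many $\delta$ with $x\rest\delta\in\cP_\delta$ and $g(\delta)>f^*(\delta)$. Take one so large that the $y_j\rest\delta$ are distinct and $z_j(\delta)\neq f(z_j\rest\delta)$ for all $j$. Then $\{(y_j\rest\delta,f(z_j\rest\delta)):j<\lambda\}$ is $k_\alpha$ for some $\alpha<g(\delta)$. So for some $j$ we have $z_j(\delta)=e_{g(\delta)}(y_j\rest\delta)=f(z_j\rest\delta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
We show $\non(\cM_\kappa)\leq\fb_\cF$ and $\fd_\cF\leq\cov(\cM_\kappa)$.

Let $\mathcal B$ be $\leq_\cF$-unbounded of size $\fb_\cF$, and let $\mathcal Y\subseteq{}^\kappa2$ have size $\lambda$. By Lemma~\ref{lem:few} no $K_f$ contains $\{z_{g,y}:g\in\mathcal B,\,y\in\mathcal Y\}$. By Fact~\ref{fact:code} the image of this set under $x\mapsto\hat x$ is not meagre.

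Now let $\mu<\fd_\cF$ meagre sets be given, and choose for each a function $f$ as in Fact~\ref{fact:code}. Take $g$ with $g\not\leq_\cF f^*$ for all these $f$. At most $\mu\cdot\lambda<2^\kappa$ many $y$ have $z_{g,y}$ in one of the $K_f$. For any other $y$, the function $\hat z_{g,y}$ lies in none of the given sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
The middle inequality follows from Theorem~\ref{thm:diamond} and \cite{Sh922}. The other two are \cite[Observation 17]{BBFM}. The equalities follow, since $\kappa^{<\kappa}=\kappa$ implies $\add(\cM_\kappa)=\min\{\fb_\kappa,\cov(\cM_\kappa)\}$ and $\cof(\cM_\kappa)=\max\{\fd_\kappa,\non(\cM_\kappa)\}$ by \cite[Corollary 3]{Br}.
\end{proof}

\begin{remark}
Under {\sf CH}, $\aleph_1$-Sacks forcing adds a diamond \cite{MdSh}, and countably closed forcing preserves it. So no countably closed iteration that begins with this forcing gives $\cov(\cM_{\aleph_1})<\non(\cM_{\aleph_1})$.
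\end{remark}

\section{Frames and Certificates}\label{S4}

From now on $\theta$ is weakly compact, $\square_\theta$ holds, and $T={}^{\omega_1>}\omega_1$.

We shall add functions $f_\gamma\colon T\to\omega_1$ on two sides, $\theta^+$ many on side $0$ and $\theta$ many on side $1$. Conditions contain promises that $x(\zeta)<f_\gamma(x\rest\zeta)$ with countably many exceptions, where $x$ may be defined from functions on the other side. Two such promises can block each other. To exclude this, a condition must have a certificate. It keeps the promises of one side undecided along a perfect set of possibilities, from which we can later choose one that misses any given countable set of nodes.

\begin{definition}
A \emph{rectangle} is a pair $(a,\xi)$ such that $\xi\leq\theta$ and $a$ is $\xi$-closed. Its \emph{coordinates} are the $(0,\beta)$ for $\beta\in a$ and the $(1,\beta)$ for $\beta<\xi$. The coordinate $(i,\beta)$ has \emph{side} $i$ and \emph{level} $\beta$. The rectangle is \emph{small} if $|a|<\theta$ and $\xi<\theta$. A small rectangle $(a,\xi)$ is
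\begin{enumerate}[(a)]
\item a \emph{support for} $(0,\beta)$ if $a\subseteq\beta$ and $a\cup\{\beta\}$ is $\xi$-closed;
\item a \emph{support for} $(1,\xi)$ if $a$ is a $\xi$-branch.
\end{enumerate}
\end{definition}

To treat finitely many possibilities at once, we glue copies of rectangles.

\begin{definition}\label{def:frame}\hfill
\begin{enumerate}[(1)]
\item A \emph{frame} $\Gamma$ consists of two disjoint sets of coordinates, the \emph{sides} $\Gamma_0$ and $\Gamma_1$, an ordinal \emph{level} for each coordinate, and for each side a finite cover by subsets, called \emph{sheets}. Coordinates in one sheet have distinct levels. For a set $A$ of coordinates, $\hgt(A)$ is the height of its set of levels and $A_{<\eta}$ is its part of level $<\eta$. We require that $\hgt(\Gamma_1)\leq\theta$ and that each sheet is closed in the following sense.

A set $A\subseteq\Gamma_1$ is \emph{closed} if for any sheet $u$ the levels in $A\cap u$ form an ordinal. A set $A\subseteq\Gamma_0$ is \emph{closed} if for any sheet $u$ they form a $\hgt(\Gamma_1)$-closed set. Sheets contained in other sheets may be discarded.

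\item The \emph{height} of $\Gamma$ is $(\hgt(\Gamma_0),\hgt(\Gamma_1))$. Heights are compared in the product order. A rectangle is a frame with one sheet on each side.

\item For closed $A\subseteq\Gamma_i$, the frame $\Gamma\rest A$ arises by replacing $\Gamma_i$ with $A$ and intersecting the sheets of side $i$ with $A$. A \emph{subframe} arises by finitely many such steps. A \emph{cell} is a pair $B=(B_0,B_1)$ such that each $B_i$ is a subset of a sheet of side $i$ and the levels form a rectangle. We identify $B$ with this rectangle. Each cell is a subframe: shrink first side $1$ and then side $0$.

\item A \emph{bit} is an index together with a side and a closed subset of that side, its \emph{label}. Let $I$ be a finite set of bits. The frame $\Gamma^I$ is the union of copies $\Gamma^w$ of $\Gamma$ for $w\in{}^I2$. The copies of $\gamma$ in $\Gamma^w$ and $\Gamma^{w'}$ are identified iff $w$ and $w'$ agree on all bits of the side of $\gamma$ whose label omits $\gamma$. The sheets are the copies of the sheets of $\Gamma$.
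\end{enumerate}
\end{definition}

Note that $\Gamma^I$ is a frame of the same height as $\Gamma$. The next three definitions form one recursion on the height, by which we define a forcing $\bP_\Gamma$ for each frame. The recursion is legitimate, since a support for a coordinate of $\Gamma$ has smaller height than $\Gamma$.

\begin{definition}
There are two kinds of \emph{atoms} of $\Gamma$. Each has a \emph{target} $\gamma$, which is a coordinate of $\Gamma$.
\begin{enumerate}[(a)]
\item A \emph{value} is a triple $(\gamma,t,v)$ with $t\in T$ and $v<\omega_1$. Its \emph{carrier} is $\{\gamma\}$.
\item A \emph{promise} is a tuple $(\gamma,B,\dot x,e)$. Here $B$ and $B\cup\{\gamma\}$ are cells, $B$ is a support for $\gamma$ when these are read as rectangles, $\dot x$ is a $\bP_B$-name for a member of ${}^{\omega_1}\omega_1$, and $e\subseteq T$ is countable. Its \emph{carrier} is $B\cup\{\gamma\}$.
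\end{enumerate}
We say that $(t,v)$ \emph{respects} $x$ if $t\not\subseteq x$ or $x(\dom(t))<v$.

For a set $r$ of atoms and a subframe $\Delta$, we let $r\rest\Delta$ be the set of atoms in $r$ with carrier in $\Delta$. We abbreviate $r\rest(\Gamma\rest A)$ by $r\rest A$. For a cell $B$ we write $r\Vdash_B\varphi$ if every $q\in\bP_B$ with $q\supseteq r\rest B$ forces $\varphi$. This relation is preserved when $r$ is enlarged.

The \emph{pullback} of $r$ to $\Gamma^I$ is the set of all copies of its atoms. For a set $y$ of atoms of $\Gamma^I$ and $w\in{}^I2$, we let $y[w]$ be the set of atoms of $\Gamma$ whose copy in $\Gamma^w$ belongs to $y$.
\end{definition}

An \emph{assignment} is a partial function from a set of bits to $2$. The letters $s$ and $w$ stand for finite assignments.

\begin{definition}\label{def:scheme}
An atom \emph{may depend} on a bit of side $i$ if the part of its carrier on side $i$ is not contained in the label. A \emph{scheme} $X$ consists of countably many bits and countably many pairs $(s,\tau)$, where $\tau$ is an atom that may depend on each bit in $\dom(s)$. For an assignment $c$ we let
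\[
X(c)=\{\tau:(s,\tau)\in X\text{ for some }s\subseteq c\}.
\]
We let $X/c$ be the scheme in the remaining bits with $(X/c)(s)=X(c\cup s)$. The \emph{root} of $X$ is $X(\emptyset)$. We let $\dom_\gamma X$ be the set of $t$ such that the root contains a value $(\gamma,t,v)$.
\begin{enumerate}[(1)]
\item $X$ is \emph{valid} if the following holds for any $s$. The set $X(s)$ contains at most one value $(\gamma,t,v)$ for given $\gamma$ and $t$. If it contains this value and a promise $(\gamma,B,\dot x,e)$ with $t\notin e$, then for some $s'\supseteq s$,
\[
X(s')\Vdash_B\text{``$(t,v)$ respects $\dot x$''}.
\]
\item Let $E\subseteq\Gamma_i$ be closed. A promise $(\gamma,B,\dot z,e)$ is \emph{split over $E$ above $s$} if for any $s'\supseteq s$ there are $s_0,s_1\supseteq s'$ and incomparable $t_0,t_1\in T$ such that:
\begin{enumerate}[(a)]
\item $s_0$ and $s_1$ have the same domain and differ only at bits of side $i$ whose label contains $E$;
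\item $X(s_\ell)\Vdash_B t_\ell\subseteq\dot z$ for $\ell=0,1$;
\item all initial segments of $t_0$ and of $t_1$ are in $\dom_\gamma X$.
\end{enumerate}
\item Let $\cD$ be a chain of closed subsets of $\Gamma_i$. A promise $\pi=(\gamma,B,\dot x,e)$ is \emph{suspended along $\cD$} if for any $s$ with $\pi\in X(s)$ there are $s^*\supseteq s$ and a promise $\pi'=(\gamma,B',\dot z,e')\in X(s^*)$ such that:
\begin{enumerate}[(a)]
\item $B'\subseteq B$, $e'\subseteq\dom_\gamma X$, and $X(s^*)\Vdash_B\dot x=\dot z$;
\item $\pi'$ is split above $s^*$ over each $D\in\cD$ with $B'_i\not\subseteq D$.
\end{enumerate}
We call $\pi'$ a \emph{substitute} for $\pi$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:cert}
A \emph{certificate on side $i$} of $\Gamma$ is a valid scheme $X$ together with a countable family $\cD$ of closed subsets of $\Gamma_i$, the \emph{stages}, such that:
\begin{enumerate}[(a)]
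\item $\cD$ is well-ordered by inclusion, begins with $\emptyset$ and ends with $\Gamma_i$. The stages other than $\Gamma_i$ are called \emph{proper}. All bits of $X$ have side $i$, and their labels are proper stages.
\item If an atom of $X$ has its target $\gamma$ on side $i$, then the first stage containing $\gamma$ has a predecessor $D$. If the atom is a promise with support $B$, then $B_i\subseteq D$.
\item Every promise of $X$ with target on side $1-i$ is suspended along $\cD$.
\item All proper stages have height less than $\hgt(\Gamma_i)$.
\end{enumerate}
The certificate is \emph{based on} a model $N\ni\Gamma$ if its stages are the sets $(\Gamma_i)_{<\eta}$ for $\eta\in N$ and all its targets and supports are in $N$.

The forcing $\bP_\Gamma$ consists of all subsets of roots of certificates on either side, ordered by inclusion.
\end{definition}

Thus two conditions are compatible iff their union is a condition. The following operations will be used throughout.

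\begin{fact}\label{fact:ops}
Let $X$ be a certificate on side $i$ of $\Gamma$.
\begin{enumerate}[(1)]
\item $X/s$ is a certificate. Hence $X(s)\in\bP_\Gamma$.
\item Let $A$ be a closed subset of either side. Form $X\rest A$ by keeping the atoms of $\Gamma\rest A$. If $A\subseteq\Gamma_i$, intersect stages and labels with $A$ and drop the bits whose label becomes $A$. Then $X\rest A$ is valid and has properties (a) to (c). It has (d) if $A$ lies on side $1-i$ or if $X$ is based on a model containing $A$.
\item The pullback of $X$ to $\Gamma^I$, with the same bits, is a certificate. Hence pullbacks of conditions are conditions.
\item Let $Y$ be a valid scheme, and let $c$ be an assignment to some of its bits that is Cohen generic over a model containing $Y$. Then $Y/c$ is valid, and any set of finite assignments in the model that is dense above $s$ contains an extension of $s$ compatible with $c$, provided $s$ is compatible with $c$. Splitting over $E$ persists if no bit in $\dom(c)$ on the side of $E$ has a label containing $E$.
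\end{enumerate}
\end{fact}

\begin{proof}
Part (1) is immediate. For (2) and (3), the requirements on a promise mention only atoms with the same target and atoms within its support. Part (4) follows from genericity. For the last sentence note that $s_0$ and $s_1$ agree on $\dom(c)$, and their common parts there form a dense set.
\end{proof}

\begin{lemma}\label{lem:avoid}
Suppose that $(\gamma,B,\dot z,e)$ is split in $X$ over some set above $s$, and let $t\in T\setminus\dom_\gamma X$. Then $X(s')\Vdash_B t\not\subseteq\dot z$ for densely many $s'\supseteq s$.
\end{lemma}

\begin{proof}
The node $t$ is not an initial segment of $t_0$ or $t_1$, and it does not extend both. So it is incomparable with one of them.
\end{proof}

\begin{theorem}\label{thm:package}
Every frame $\Gamma$ has the following properties.
\begin{enumerate}[(A)]
\item If $r\in\bP_\Gamma$, $i<2$, and $N$ is a model containing $\Gamma$ and $r$, then $r$ is a subset of the root of a certificate on side $i$ based on $N$.
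\item If $\Delta$ is a subframe, then $\bP_\Delta=\{r\rest\Delta:r\in\bP_\Gamma\}$, and $\bP_\Delta$ is a complete subforcing of $\bP_\Gamma$.
\item For any $\gamma$ and $t$, densely many conditions contain a value $(\gamma,t,v)$. For any $\gamma$, $B$, $\dot x$ as in the definition of a promise, densely many conditions contain a promise $(\gamma,B,\dot x,e)$.
\item The certificate $X$ in (A) can be chosen so that all its atoms are in $N$ and, for any cell $B\in N$ and any dense open $\cU\subseteq\bP_B$ in $N$, the set $X(s)$ includes a member of $\cU$ for densely many $s$. If $\Gamma$ is a rectangle, then countably many dense open subsets of $\bP_\Gamma$ have a dense intersection.
\item Let $\Gamma$ be a rectangle, $j$ a bit with label $E$, and $y\in\bP_{\Gamma^{\{j\}}}$. Suppose that $y[0]$ forces $\dot z\in{}^{\omega_1}\omega_1\setminus\bV^{\bP_{\Gamma\rest E}}$. Then there is a condition $y'\supseteq y$ such that $y'[0]$ and $y'[1]$ force incomparable members of $T$ to be initial segments of $\dot z$.
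\end{enumerate}
\end{theorem}

We prove this by induction on the height. So in Sections~\ref{S5} and~\ref{S6} we fix a height and assume the theorem for all smaller heights. All frames considered have at most the fixed height. In particular (B) holds for supports, so $r\Vdash_{B'}\varphi$ implies $r\Vdash_B\varphi$ for supports $B'\subseteq B$ and statements $\varphi$ about $\bP_{B'}$-names that are absolute.

\begin{lemma}\label{lem:kept}
Suppose that $\Gamma$ satisfies (B), and that $r\in\bP_\Gamma$ contains a promise $(\gamma,B,\dot x,e)$ and a value $(\gamma,t,v)$ with $t\notin e$. Then $r\rest B$ does not force that $(t,v)$ fails to respect $\dot x$.
\end{lemma}

\begin{proof}
Let $r$ be a subset of the root of a certificate $X$. For some $s$, the condition $X(s)\rest B$ extends $r\rest B$ and forces that $(t,v)$ respects $\dot x$.
\end{proof}

\section{Changing the Side of a Certificate}\label{S5}

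We fix the bits of a certificate stage by stage. At the same time we build a certificate on the other side.

Let $X$ be a certificate on side $i$ of $\Gamma$, and let $M$ be a model containing $X$. A \emph{point at} a stage $D$ is an assignment to all bits whose label is a proper subset of $D$ that is Cohen generic over $M$. It determines which atoms of $\Gamma\rest D$ are present.

\begin{lemma}\label{lem:switch}
Assume the following.
\begin{enumerate}[(a)]
\item $D\subsetneq D^*$ are stages, $c$ is a point at $D$, and $s$ is compatible with $c$.
\item $I$ is a finite set of further bits, and $y\in\bP_{(\Gamma\rest D)^I}$ contains the pullback of $X(c)\rest D$.
\item $N$ is a model containing all these objects.
\end{enumerate}
Then there are a point $c^*\supseteq c$ at $D^*$ compatible with $s$ and a certificate $Y$ on side $1-i$ of $(\Gamma\rest D^*)^I$, based on $N$, whose root contains $y$ and the pullback of $X(c^*)\rest D^*$.
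\end{lemma}

\begin{proof}
We use induction on $D^*$, for all choices of the other data. The pullback of $X$ to $\Gamma^I$ has the same bits and gives rise to the same dense sets as $X$. So we may write the proof for $I=\emptyset$, applying the induction hypothesis with $I$ enlarged. By Fact~\ref{fact:ops}(2) we may disregard the atoms and bits that do not belong to $X\rest D^*$.

{\bf Case 1} $D^*$ has a predecessor $D'$. By the induction hypothesis we may assume $D=D'$. We let $D_n=D'$ for all $n<\omega$.

{\bf Case 2} $D^*$ is a limit stage. We let $\seq{D_n}{n<\omega}$ be increasing and cofinal among the stages below $D^*$, with $D_0=D$.

The \emph{new labels} are the proper subsets of $\Gamma_{1-i}$ of the form $(\Gamma_{1-i})_{<\eta}$ with $\eta\in N$. By induction on $n$ we choose $(c_n,s_n,I_n,y_n)\in N$, starting with $(c,s,\emptyset,y)$, such that:
\begin{enumerate}[(i)]
\item $c_n$ is a point at $D_n$, and $s_n$ is a finite assignment to bits of $X$ that is compatible with $c_n$.
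\item $I_n$ is a finite set of new bits with new labels.
\item $y_n\in\bP_{(\Gamma\rest D_n)^{I_n}}$ contains the pullback of $X(c_n)\rest D_n$.
\item The $c_n$, $s_n$, $I_n$ increase, and $y_{n+1}$ contains the pullback of $y_n$.
\end{enumerate}
At step $n$ we perform one of the tasks below. In Case 2 we then pass from $D_n$ to $D_{n+1}$ by the induction hypothesis. The tasks have their parameters in $N$, and each is scheduled infinitely often. Tasks (T1) to (T4) are performed only when their coordinates and cells lie in $\Gamma\rest D_n$.
\begin{enumerate}[(T1)]
\item Given $\gamma$ and $t$, put a value $(\gamma,t,v)$ into each $y_{n+1}[w]$.
\item Given $\gamma$, a support $B$ for $\gamma$, and $\dot x$, put a promise $(\gamma,B,\dot x,e)$ into each $y_{n+1}[w]$.
\item Given a cell $B$ and a dense open $\cU\subseteq\bP_B$, arrange $y_{n+1}[w]\rest B\in\cU$ for each $w$.
\item Given a support $B$, a $\bP_B$-name $\dot z$ and a new label $E$, add a bit with label $E$. For each $w\in{}^{I_n}2$ with $y_n[w]\Vdash_B\dot z\notin\bV^{\bP_{B\rest E}}$, let $w_0,w_1$ be its extensions to the new bit. Arrange that $y_{n+1}[w_0]\rest B$ and $y_{n+1}[w_1]\rest B$ force incomparable nodes to be initial segments of $\dot z$.
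\item Given a promise $(\gamma,B,\dot z,e)$ of $X$ that is split over $D_n$ above a finite subset of $c_n\cup s_n$, and given $t\notin\dom_\gamma X$, arrange $X(c_n\cup s_{n+1})\Vdash_B t\not\subseteq\dot z$.
\item Given a dense open set of finite assignments in $M$, choose $s_{n+1}$ in it.
\end{enumerate}
By Definition~\ref{def:cert}(d) the frames $(\Gamma\rest D_n)^{I_n}$ have smaller height than $\Gamma$, so Theorem~\ref{thm:package} applies to them. Tasks (T1) to (T3) are possible by (B) and (C), treating the finitely many $w$ one after another. For (T4) apply (E) to the subframe formed by the two copies of $B$, and use (B). Tasks (T5) and (T6) are possible by Fact~\ref{fact:ops}(4) and Lemma~\ref{lem:avoid}. By elementarity each step can be done in $N$.

We let $c^*=\bigcup_n(c_n\cup s_n)$. By (T6) it is a point at $D^*$. The scheme $Y$ has the bits $\bigcup_n I_n$. For $\tau\in y_n[w]$ it contains the pair $(w',\tau)$, where $w'$ is the restriction of $w$ to the bits on which $\tau$ may depend. We add $X(c^*)\rest D^*$ to its root. In Case 1 we let $\delta=N\cap\omega_1$, and for each $\gamma\in N\cap(D^*\setminus D')$ we also add to the root:
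\begin{itemize}
\item the value $(\gamma,t,\delta)$ for each $t\in T\cap N$ at which $X(c^*)$ has no value with target $\gamma$;
\item the promise $(\gamma,B,\dot z,T\cap N)$ for each support $B\in N$ for $\gamma$ with $B_i\subseteq D'$ and each name $\dot z\in N$.
\end{itemize}
All targets, supports and names of $Y$ are in $N$, and all its values are at nodes in $N$. We take the stages $(\Gamma_{1-i})_{<\eta}$, $\eta\in N$. Then clauses (a), (b) and (d) of Definition~\ref{def:cert} hold.

\emph{$Y$ is valid.} Clearly no $Y(w)$ has two values for the same $\gamma$ and $t$. Let $Y(w)$ contain $\pi=(\gamma,B,\dot x,e)$ and $(\gamma,t,v)$ with $t\notin e$. By Definition~\ref{def:cert}(b) for $X$, there are three kinds of promises.

First suppose that $\pi$ comes from some $y_n$. Then so does the value. By (T3), for large $m$ and $w'\in{}^{I_m}2$ extending $w$, the condition $y_m[w']\rest B$ decides whether $(t,v)$ respects $\dot x$. By Lemma~\ref{lem:kept}, applied to $y_m$, the decision is positive.

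Next suppose that we are in Case 1 and $\gamma\in D^*\setminus D'$. Since $t\in N\setminus e$, the promise belongs to $X(c^*)$. If the value does too, we use the validity of $X$ and the genericity of $c^*$. Otherwise $v=\delta$. As $B_i\subseteq D'$, some $y_m[w']\rest B$ with $w'\supseteq w$ decides $\dot x(\dom(t))$. The ordinal decided is in $N$, hence below $\delta$.

Finally suppose that $\pi\in X(c^*)$, $\gamma\in\Gamma_{1-i}$, and $B_i$ is contained in no $D_n$. If $t\in\dom_\gamma X$, the value is in the root of $X$, and we use the validity of $X$. Otherwise take a substitute $\pi'=(\gamma,B',\dot z,e')$ with $s^*\subseteq c^*$. Note that $t\notin e'$. If $B'_i\subseteq D_n$ for some $n$, then $\pi'$ is of the first kind, and we are done since $X(c^*)\Vdash_B\dot x=\dot z$. If not, $\pi'$ is split over every $D_n$, and (T5) gives $X(c^*)\Vdash_B t\not\subseteq\dot x$.

\emph{Promises with target on side $i$ are suspended.} Let $\pi=(\gamma,B,\dot x,e)$ be one. Then $B_i\subseteq D_n$ for some $n$. Values with target $\gamma$ depend on no new bit, so $\dom_\gamma Y=T\cap N$. Write $B^\eta=B\rest(\Gamma_{1-i})_{<\eta}$. This is a support for $\gamma$. Consider the set of $q\in\bP_B$ such that for some $\eta$ and some $\bP_{B^\eta}$-name $\dot z$,
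\begin{equation}\label{eq:least}
q\Vdash\dot x=\dot z\quad\text{and}\quad q\rest B^\eta\Vdash\dot z\notin\bV^{\bP_{B^{\eta'}}}\text{ for all }\eta'<\eta.
\end{equation}
It is dense open: in a generic extension take the least $\eta$ with $x\in\bV^{\bP_{B^\eta}}$. By (T3), any $w$ has an extension $w^*$ such that some $y_m[w^*]\rest B$ satisfies \eqref{eq:least}, with $\eta,\dot z\in N$. By (T2), or by the additions in Case 1, we may assume that $Y(w^*)$ contains a promise $(\gamma,B^\eta,\dot z,e')$ with $e'\subseteq N$. Since (T4) is performed infinitely often, this promise is split above $w^*$ over each stage that does not contain $(B^\eta)_{1-i}$. The nodes $t_0,t_1$ are in $N$, and hence so are their initial segments.
\end{proof}

\begin{corollary}\label{cor:point}
Property (A) holds. For any certificate $X$ on $\Gamma$ and any model $M\ni X$ there is an assignment $c$ to all bits of $X$, generic over $M$, with $X(c)\in\bP_\Gamma$.
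\end{corollary}

\begin{proof}
Let $X$ be on side $i$. If $\Gamma_i=\emptyset$, then $X$ has no bits, and it is also a certificate on side $1-i$, based on any model containing it. Otherwise apply Lemma~\ref{lem:switch} with $D=\emptyset$, $D^*=\Gamma_i$, $I=\emptyset$ and $y=X(\emptyset)\rest D$, which is a condition by Fact~\ref{fact:ops}(2). For (A) we change the side once or twice, choosing the earlier certificates in $N$.
\end{proof}

We need a variant of the construction, with new bits on both sides.

\begin{lemma}\label{lem:variant}
Let $X$ be a certificate on side $0$ of $\Gamma$, where $\Gamma_0\neq\emptyset$. Let $\bar E=\seq{E_\eta}{\eta\leq\eta^*}$ be an increasing sequence of closed subsets of $\Gamma_0$ that ends with $\Gamma_0$, and let $N$ be a model containing $X$ and $\bar E$. There is a valid scheme $Y$ whose root contains $X(\emptyset)$ such that:
\begin{enumerate}[(1)]
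\item The targets and supports of $Y$ are in $N$, and its bits of side $0$ have labels $E_\eta$ with $\eta\in N$.
\item $Y\rest E_0$ is a certificate on side $1$.
\item Let $g$ be an assignment to the bits of side $1$ that is generic over a model containing $Y$. Let $\pi$ be a promise of $Y/g$ with target in $E_0\cup\Gamma_1$. Then $\pi$ is suspended along $\{E_\eta:\eta\in N\}$, unless $\pi$ is an atom of $X$ whose support lies in no proper stage of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:switch} with $D=\emptyset$ and $D^*=\Gamma_0$, counting the $E_\eta$, $\eta\in N$, among the new labels. The proof of validity is unchanged. Atoms of $\Gamma\rest E_0$ depend on no new bit of side $0$, so the same proof gives (2).

For (3) let $\pi$ have target $\gamma$ and support $B$, with $B_0\subseteq D_n$ for some $n$. Then $\dom_\gamma(Y/g)=T\cap N$. Each $B\rest E_\eta$ is a support for $\gamma$. Indeed, if $\gamma\in E_0$, then $(B_0\cup\{\gamma\})\cap E_\eta$ is an intersection of closed sets. If $\gamma\in\Gamma_1$, then $E_\eta$ meets the branch $B_0$ in an initial segment. Now argue as at \eqref{eq:least} with $B^\eta=B\rest E_\eta$, and substitute $g$ as in Fact~\ref{fact:ops}(4).
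\end{proof}

\section{Complete Subforcings}\label{S6}

The equation in (B) follows from (A). Indeed, let $A\subseteq\Gamma_i$ be closed, and use certificates on side $1-i$ that are based on models. Such a certificate on $\Gamma$ restricts to one on $\Gamma\rest A$ by Fact~\ref{fact:ops}(2), and one on $\Gamma\rest A$ is also one on $\Gamma$. We turn to completeness.

\begin{lemma}\label{lem:reduce}
Let $\Gamma_i$ be the disjoint union of a closed set $A$ and a set $O$, all of whose members lie in the same sheets $u_1,\dots,u_k$. For any $y\in\bP_\Gamma$ there is $q_0\in\bP_{\Gamma\rest A}$ with the following property.

Let $\Gamma^+$ be a frame with $\Gamma^+\rest\Gamma_i=\Gamma$ and $\Gamma^+_i=A^+\cup O$, where $A^+\supseteq A$ is closed and disjoint from $O$, and the sheets meeting $O$ are still $u_1,\dots,u_k$. Then $q\cup y\in\bP_{\Gamma^+}$ for any $q\supseteq q_0$ in $\bP_{\Gamma^+\rest A^+}$.
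\end{lemma}

\begin{proof}
We may assume $O\neq\emptyset$. Let $a=A\cap(u_1\cup\dots\cup u_k)$. No member of $a$ has the same level as a member of $O$. Two members of $O$ are in the same \emph{component} if no level of $a$ lies between their levels. The sets $E_\eta=A\cup O_{<\eta}$ are closed. We note:
\begin{enumerate}
\item[$(\ast)$] Let $B$ be a support for a coordinate on side $1-i$, with $B_i\not\subseteq A$. Then a final segment of $B_i$ lies in one component, and $a$ has no levels between the first level of this segment and $\hgt(B_i)$.
\end{enumerate}
For $i=1$ this is clear. For $i=0$, the closed set $A$ meets the branch $B_0$ in a proper initial segment, and the rest of $B_0$ lies in $O$. As $u_1\cap\dots\cap u_k$ is closed, it contains $B_0$. Each $A\cap u_\ell$ is closed and does not contain $B_0$, so its levels are not cofinal in $\hgt(B_0)$.

We can remove first the members of $O$ of level $\geq\hgt(a)$ and then the others, and compose the two resulting statements. So we may assume that one of the two cases below holds. In each case we find a model $N\ni\Gamma,A$, a condition $q_0$ and a valid scheme $Z$ such that:
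\begin{enumerate}[(Z1)]
\item The targets and supports of $Z$ are in $N$. Its bits have side $i$ and labels $E_\eta$ with $\eta\in N$.
\item $y\subseteq q_0\cup Z(\emptyset)$, and all atoms of $Z$ in $\Gamma\rest A$ belong to $q_0$.
\item Any promise of $Z$ whose target is not in $O$ and whose support meets $O$ is suspended along $\{E_\eta:\eta\in N\}$.
\end{enumerate}

{\bf Case 1} All levels in $O$ are $\geq\hgt(a)$.

Let $X$ be a certificate on side $i$, based on $N$, whose root contains $y$. By Corollary~\ref{cor:point}, applied to $X\rest A$, there is an assignment $c$, generic over a model containing $X$, such that $q_0=X(c)\rest A$ is a condition. To form $Z$, keep the atoms of $X$ whose carrier on side $i$ lies in some $u_\ell$. Substitute $c$ for the bits with label $(\Gamma_i)_{<\eta}$, $\eta<\hgt(a)$. The other bits stay free, and their labels $(\Gamma_i)_{<\eta}$ are changed to $E_\eta$. In this case the promises in (Z3) have their targets on side $1-i$. So (Z1) to (Z3) follow from Fact~\ref{fact:ops}(4).

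{\bf Case 2} All levels in $O$ are $<\hgt(a)$.

Then $i=0$. Let $X$ be a certificate on side $0$, based on some model, whose root contains $y$. Apply Lemma~\ref{lem:variant} with a model $N\ni X$ to obtain $Y$. By Corollary~\ref{cor:point}, applied to $Y\rest A$, there is an assignment $g$ to the bits of side $1$, generic over a model containing $Y$, such that $q_0=Y(g)\rest A$ is a condition. We let $Z=Y/g$.

For (Z3) we have to exclude the exception in Lemma~\ref{lem:variant}(3). If a promise of $X$ has a support $B$ in no proper stage, then its target is on side $1$ and $\hgt(B_0)=\hgt(\Gamma_0)$. If $B_0$ met $O$, then by $(\ast)$ some level of $O$ would be $\geq\hgt(a)$. So $B_0\subseteq A$.

\medskip
Now let $\Gamma^+$ and $q$ be given. Let $X'$ be a certificate on side $i$ of $\Gamma^+\rest A^+$ whose root contains $q$, based on a model $N'$ that contains $N$ and $\Gamma^+$. We make $W=X'\cup Z$, with disjoint sets of bits, into a certificate on side $i$ of $\Gamma^+$. Since its root contains $q\cup y$, this proves the lemma.

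\emph{$W$ is valid.} The values of $Z$ with target outside $O$ are in $q_0$, and $X'$ has no targets in $O$. So we need only consider a promise $\pi$ as in (Z3) and a value $(\gamma,t,v)$ of $X'$ with $t\notin\dom_\gamma Z$. Pass to a substitute $\pi'$ for $\pi$. If its support misses $O$, then $\pi'\in q_0$, and $t$ is not among its exceptions, so the validity of $X'$ applies. Otherwise $\pi'$ is split over $E_0=A$, and Lemma~\ref{lem:avoid} applies.

\emph{The stages.} Let $\eta^*=\hgt(\Gamma^+_i)$. Call a component \emph{late} if its height is $\eta^*$. There is at most one late component, and it lies above $a$. We go through the $\eta\in N'\cap\eta^*$ in increasing order. The stage $S_\eta$ consists of $A^+_{<\eta}$, of all components that are not late and begin below $\eta$, and of the part of the late component inserted so far. The last stage is $\Gamma^+_i$. Directly after $S_\eta$ we insert further stages in the following situations.
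\begin{itemize}
\item A component $J\in N$ begins at level $\eta$ and is not late. We insert the sets $S_\eta\cup J_{<\mu}$ for $\mu\in N$.
\item The late component $J$ begins at level $\eta$, and $\eta^*$ is a successor. We insert the sets $S_\eta\cup J_{<\mu}$ for $\mu\in N\cap\eta^*$.
\item $J$ is late and $\eta^*$ is a limit. We fix increasing sequences $\seq{\eta_n}{n<\omega}$ cofinal in $N'\cap\eta^*$ and $\seq{\mu_n}{n<\omega}$ cofinal in $N\cap\eta^*$, both starting at the first level of $J$. After $S_{\eta_n}$ we insert the sets $S_{\eta_n}\cup J_{<\mu}$ for $\mu\in N$, $\mu\leq\mu_{n+1}$.
\end{itemize}
Each inserted run has a last member. Each stage meets each sheet in an initial segment, so it is closed. The proper stages have height $<\eta^*$. A component that meets $N$ belongs to $N$. Hence every coordinate in $N'\cap A^+$ or in $N\cap O$ first appears at a successor stage, and the preceding stage contains everything below it in its sheets. This gives clauses (b) and (d) of Definition~\ref{def:cert}.

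\emph{The labels.} The new label of a bit of $X'$ is the last stage that has the same trace on $A^+$ as its old label. The new label of a bit of $Z$ is the last stage that has the same trace on $O$ as its old label; bits with old label $\Gamma_i$ are dropped. These stages exist by the previous paragraph. An atom that depends on a bit may still depend on it.

\emph{Suspension.} Let $S$ be a stage. Then $S\cap A^+$ is a stage of $X'$, and a bit of $X'$ whose old label contains $S\cap A^+$ has a new label containing $S$. So the promises of $X'$ with target on side $1-i$ remain suspended.

For a promise as in (Z3) with target on side $1-i$, take a substitute $\pi'$ with support $B'$. If $B'$ misses $O$, then $\pi'\in q_0$, and we pass on to a substitute for $\pi'$ in $X'$. Otherwise let $J\in N$ be the component given by $(\ast)$, and let $S$ be a stage with $B'_i\not\subseteq S$. The set $S\cap J$ has the form $J_{<\mu}$ with $\mu\in N$. So the least level $\eta$ in $(B'_i\cap J)\setminus S$ belongs to $N$. Now $\pi'$ is split over $E_\eta$, and a bit of $Z$ whose old label contains $E_\eta$ has a new label containing $S$. Hence $\pi'$ is split over $S$.
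\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:package}]
(B) Let $A\subseteq\Gamma_i$ be closed. Divide $\Gamma_i\setminus A$ into finitely many classes according to the sheets in which a coordinate lies. Add these classes to $A$ one at a time, those lying in more sheets first. Each intermediate set is the union of $A$ and of intersections of sheets, so it is closed. At each step Lemma~\ref{lem:reduce}, with $\Gamma^+=\Gamma$, provides reductions.

(C) Let $\gamma\in\Gamma_i$. To add a promise, take a certificate on side $i$ that is based on a model containing $\gamma$ and $B$. Put $(\gamma,B,\dot x,e)$ into its root, where $e$ is the set of all nodes occurring in its values. The result is a certificate.

To add a value, we may assume by (B) that $\gamma$ has the largest level on side $i$. Take a certificate on side $i$ based on a model containing $\gamma$, and change the side, with $t\in N$. At the last stage we are in Case 1 of the proof of Lemma~\ref{lem:switch}. So the new root contains a value $(\gamma,t,v)$.

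(D) Start with $y_0=r$ and perform tasks (T1) to (T4) in the frames $\Gamma^{I_n}$, with new labels on side $i$. This is now possible: (B) and (C) hold at the present height, and (T4) concerns only supports, which have smaller height. Form the scheme from the $y_n$ as before. All its promises are of the first kind, and the proof of Lemma~\ref{lem:switch} shows that it is a certificate as required. The statement on rectangles follows by Corollary~\ref{cor:point}. In particular $\bP_\Gamma$ adds no countable sequences of ordinals if $\Gamma$ is a rectangle.

(E) By (B), $y$ has a reduction to $\bP_{\Gamma\rest E}$, and this is a reduction of both $y[0]$ and $y[1]$. Force with $\bP_{\Gamma\rest E}$ above it. In the quotient forcing, $y[0]$ does not decide $\dot z$. So for some $\zeta$, two extensions of $y[0]$ decide $\dot z\rest\zeta$ differently, and some extension of $y[1]$ decides it too. Hence there are $r_0\supseteq y[0]$ and $r_1\supseteq y[1]$ that decide $\dot z\rest\zeta$ differently and have a common reduction $q_1$.

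Apply Lemma~\ref{lem:reduce} to $\Gamma$, $A=E$ and $r_1\cup q_1$. We may enlarge the resulting condition $q_0$ so that it contains $q_1$. Then $q=r_0\cup q_0$ is a condition. Regard $\Gamma$ as the second copy in $\Gamma^+=\Gamma^{\{j\}}$, and let $A^+$ be given by the first copy. By the lemma, the union of $q$ in the first copy and $r_1$ in the second copy is a condition. It contains $y$.
\end{proof}

\section{The Chain Condition and the Model}\label{S7}

We let $\bP=\bigcup_{\beta<\theta^+}\bP_{(\beta,\theta)}$. By (B), each $\bP_B$ for a rectangle $B$ is a complete subforcing of $\bP$. By (C), the values with target $\gamma$ in the generic filter form a total function $f_\gamma\colon T\to\omega_1$. For a promise $\pi=(\gamma,B,\dot x,e)$ we say that \emph{$\pi$ is kept} if $(t,f_\gamma(t))$ respects $x$ for all $t\in T\setminus e$. By Lemma~\ref{lem:kept}, every condition forces that its promises are kept. For side $0$ we need a converse.

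\begin{lemma}\label{lem:implied}
Let $\Gamma$ be a rectangle, $r\in\bP_\Gamma$, and let $\Pi$ be a countable set of promises of $\Gamma$ with targets on side $0$. If $r$ forces that they are kept, then $r\cup\Pi\in\bP_\Gamma$.
\end{lemma}

\begin{proof}
Take a certificate $X$ on side $0$ for $r$ as in (D), with $\Pi\in N$, and add $\Pi$ to its root. Only validity has to be checked. Let $(\gamma,B,\dot x,e)\in\Pi$ and $(\gamma,t,v)\in X(s)$ with $t\notin e$. For some $s'\supseteq s$, the condition $X(s')\rest B$ decides whether $(t,v)$ respects $\dot x$. Since $X(s')$ is a condition extending $r$, the decision is positive.
\end{proof}

\begin{lemma}\label{lem:cc}
$\bP$ has the $\theta$-c.c.
\end{lemma}

\begin{proof}
It suffices to show by induction on $\beta<\theta^+$ that $\bP_{(\beta,\theta)}$ has the $\theta$-c.c. Since $\theta$ is inaccessible, an induction on the height shows that $|\bP_B|<\theta$ for small $B$.

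Let $a_\xi=P(\beta,\xi)\cap\beta$. For regular uncountable $\nu\leq\theta$ let $a^\nu=\bigcup_{\xi<\nu}a_\xi$. This set is $\nu$-closed. Indeed, a $\xi'$-branch $b$ with $\xi'<\nu$ has size $<\nu$. So if $a^\nu$ is cofinal in $\hgt(b)$, then so is some $a_\xi$ with $\xi\geq\xi'$, and hence $b\subseteq a_\xi$. For $\alpha\leq\beta$ we let
\[
\bQ_{\nu,\alpha}=\bigcup_{\xi<\nu}\bP_{(a_\xi\cap\alpha,\,\xi)}\ \subseteq\ \bR_{\nu,\alpha}=\bP_{(a^\nu\cap\alpha,\,\nu)}.
\]
As all carriers are small, $\bQ_{\theta,\alpha}=\bP_{(\alpha,\theta)}$.

Let $\mathcal A$ be a maximal antichain in $\bP_{(\beta,\theta)}$. This forcing and the set $\beta$ can be coded on $\theta$, and at club many $\nu$ the codes restrict to codes of $\bQ_{\nu,\beta}$ and $a^\nu$. The induction hypothesis is a $\Pi^1_1$-statement about this structure. By weak compactness there is an inaccessible $\nu<\theta$ such that:
\begin{enumerate}[(i)]
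\item $\mathcal A\cap\bQ_{\nu,\beta}$ is a maximal antichain in $\bQ_{\nu,\beta}$;
\item $\bQ_{\nu,\alpha}$ has the $\nu$-c.c.\ for every $\alpha\in a^\nu$.
\end{enumerate}

We prove by induction on $\alpha\in a^\nu\cup\{\beta\}$:
\begin{enumerate}
\item[$(\ast)_\alpha$] For any $q\in\bR_{\nu,\alpha}$ there is $q'\in\bQ_{\nu,\alpha}$ such that every extension of $q'$ in $\bR_{\nu,\alpha}$ is compatible with $q$.
\end{enumerate}
Let $\Pi$ be the set of promises in $q$ with target on side $0$. Consider $\pi=(\gamma,B,\dot x,e)\in\Pi$, where $\gamma$ has level $\alpha'<\alpha$. Then $\dot x$ is an $\bR_{\nu,\alpha'}$-name. By $(\ast)_{\alpha'}$ and (ii), it is forced to be equal to a $\bP_{B'}$-name $\dot z$, where $B'=(a_\xi\cap\alpha',\xi)$ for some $\xi<\nu$ with $\alpha'\in a_\xi$. By Fact~\ref{fact:rho}(c), $B'$ is a support for $\gamma$. By (B), (C) and (D), there is $q^+\supseteq q$ in $\bR_{\nu,\alpha}$ that includes, for each $\pi\in\Pi$:
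\begin{itemize}
\item a promise $(\gamma,B',\dot z,e')$;
\item for each $t\in e'$, a value $(\gamma,t,v)$ and a member of $\bP_{B'}$ that decides whether $(t,v)$ respects $\dot z$.
\end{itemize}
Let $q'$ be the set of atoms in $q^+$ whose carrier lies in some $(a_\xi,\xi)$ with $\xi<\nu$. Then $q'\in\bQ_{\nu,\alpha}$. The atoms of $q\setminus\Pi$ have carriers of size $<\nu$, because the supports for $(1,\xi)$ have size at most $|\xi|+\aleph_0$. So $q\setminus\Pi\subseteq q'$.

Moreover, $q'$ forces that each $\pi\in\Pi$ is kept. For $t\notin e'$ this follows from the promise about $\dot z$. For $t\in e'\setminus e$, the condition $q'$ decides the matter in the same way as $q^+$, which contains $\pi$. By Lemma~\ref{lem:implied}, $\Pi$ can be added to any extension of $q'$. This proves $(\ast)_\alpha$.

By $(\ast)_\beta$ and (i), $\mathcal A\cap\bQ_{\nu,\beta}$ is predense in $\bR_{\nu,\beta}$. By (B) it is predense in $\bP_{(\beta,\theta)}$. Hence $\mathcal A\subseteq\bQ_{\nu,\beta}$ and $|\mathcal A|<\theta$.
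\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cc}, $\theta$ and $\theta^+$ remain regular cardinals. Moreover, any sequence of ordinals of length at most $\omega_1$ in the extension has a name in $\bP_B$ for a small rectangle $B=(P(\beta,\xi),\xi)$. By (D), no countable sequences of ordinals are added. Hence $\omega_1$, $T$ and {\sf CH} are preserved.

Let $x\in{}^{\omega_1}\omega_1$ have a name in $\bP_B$, with $B$ as above. Then $B$ is a support for $(1,\xi)$. By (C), the generic filter contains a promise with target $(1,\xi)$ about this name. The promise is kept, so $x\in K_{f_{(1,\xi)}}$. Thus the $\theta$ meagre sets $K_{f_{(1,\xi)}}$ cover the space, and $\cov(\cM_{\aleph_1})\leq\theta$.

Now let $\beta<\beta'<\theta^+$, and choose $\xi'\geq\xi$ with $\beta\in P(\beta',\xi')$. Then $(P(\beta',\xi')\cap\beta',\xi')$ is a support for $(0,\beta')$ that contains $B$. As before we get $x\in K_{f_{(0,\beta')}}$. So each $x$ lies in $K_{f_{(0,\beta')}}$ for all large enough $\beta'<\theta^+$. Hence every set of size at most $\theta$ is meagre, and $\non(\cM_{\aleph_1})\geq\theta^+$.
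\end{proof}

\end{document}
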